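\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\Ew}{E_{\omega_1}}
\newcommand{\Fw}{F_{\omega_1}}

\title{Admissible Ordinals, Almost Borel Reducibility, and $0^{\sharp}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E15, 03E55, 03D60, 03E45}

\keywords{$0^{\sharp}$, admissible ordinal, thin analytic equivalence relation, almost Borel reduction, tagged trees, reshaping, covering lemma.}

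\begin{document}

\begin{abstract}
Let $\Ew$ be isomorphism of countable well-orders, with the ill-founded linear orders forming one further class, and let $\Fw$ relate reals $x$ and $y$ when $\omega_1^x=\omega_1^y$. By a theorem of Zapletal, a measurable cardinal yields an almost Borel reduction of $\Ew$ to $\Fw$. Chan showed that no such reduction exists in $L$ or in its set generic extensions. We determine the exact strength of the statement: there is such a reduction if and only if $0^{\sharp}$ exists. We also prove a basis theorem. Every real has a sharp if and only if, for every analytic equivalence relation $E$ with uncountably many classes, one of equality, $\Ew$, and $\Fw$ is Borel reducible to $E$.
\end{abstract}

\maketitle

\section{Introduction}

Silver \cite{Silver} proved that a coanalytic equivalence relation with uncountably many classes has a perfect set of pairwise inequivalent elements. For analytic relations this is false. Those without such a perfect set are called \emph{thin}, and by Burgess \cite{Burgess} they have at most $\aleph_1$ classes. There are two standard examples with exactly $\aleph_1$ classes.

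\begin{definition}
\begin{enumerate}[(i)]
\item For linear orders $\ell,\ell'$ on subsets of $\omega$, let $\ell\,\Ew\,\ell'$ iff they are isomorphic or both are ill-founded.
\item For $r,x,y\in 2^\omega$, let $x\,\Fw^r\,y$ iff $\omega_1^{x\oplus r}=\omega_1^{y\oplus r}$. Here $\omega_1^x$ is the least $x$-admissible ordinal above $\omega$. We omit $r$ if it is recursive.
\end{enumerate}
\end{definition}

One class of $\Ew$ is not Borel, so $\Ew$ is not Borel reducible to $\Fw$. The following notion removes this obstacle.

\begin{definition}
$E$ is \emph{almost Borel reducible} to $F$, written $E\leq_{aB}F$, if there is a Borel map $f$ such that $x\,E\,y\Leftrightarrow f(x)\,F\,f(y)$ for all $x,y$ outside some countable union of $E$-classes.
\end{definition}

\begin{theorem}\label{zap}
{\bf (Zapletal}, \cite{Zapletal}; see also \cite{LZ}{\bf )} Suppose that there is a measurable cardinal. If an analytic equivalence relation $E$ has a proper class of pairwise inequivalent pins, then $\Ew\leq_{aB}E$. In particular, $\Ew\leq_{aB}\Fw$.
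\end{theorem}

\begin{theorem}\label{chan}
{\bf (Chan}, \cite{Chan}{\bf )} In $L$, and in every set generic extension of $L$, $\Ew\leq_{aB}\Fw$ fails.
\end{theorem}

These results leave open how strong the statement $\Ew\leq_{aB}\Fw$ is. It asserts the existence of a real with a $\Pi^1_2$ property which concerns admissible ordinals, and many reals of this kind can be added to $L$ by class forcing. We show that this one cannot, unless $0^\sharp$ is added too: \emph{$\Ew\leq_{aB}\Fw$ holds if and only if $0^{\sharp}$ exists} (Theorem \ref{main}). The new direction is from left to right. It relativizes, so the conclusion of Theorem \ref{zap} implies that every real has a sharp.

Our proof draws on the work of Cheng and Schindler \cite{CS} on Harrington's theorem \cite{Harrington}. As there, the argument has two steps. The first shows that many countable ordinals are large in $L$. The second obtains $0^\sharp$ by applying the first above $\omega_2$. The first step resembles the proof that reshaping is distributive, \cite[Claim 3.4]{CS}, which goes back to Shelah and Stanley \cite{SS}. That proof uses a set in an inner model whose gaps are so wide that a dense set can be met without crossing a gap. A descending sequence of conditions can then mark an $\omega$-sequence of points, and the marks can be read off with the help of the set. Related ways of coding a real into a sequence of intervals appear in \cite{Gitik} and \cite{Velickovic}. Our conditions are Steel's tagged trees \cite{Steel}. The new difficulty is that the marks must be readable from the \emph{image} of the tree under a Borel map which is given to us. We code an arbitrary real into the order in which this image enumerates its recursive ordinals.

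We then strengthen Theorem \ref{zap}, for thin relations, so that no classes are discarded. We show that the following statement is equivalent to the existence of sharps for all reals, and hence to analytic determinacy (Theorem \ref{basis}):
\begin{quote}
If an analytic equivalence relation $E$ has uncountably many classes, then equality on $2^\omega$, $\Ew$, or $\Fw$ is Borel reducible to $E$.
\end{quote}
None of the three relations can be omitted. The closest earlier results known to us are those of Hjorth \cite{Hjorth} and Montalb\'an \cite{Montalban}, who use sharps to analyze the classes of a thin analytic relation and their degree spectra.

\section{Definitions and preliminaries}

We work in {\sf ZFC}. For sharps and the covering lemma see \cite{Jech} and \cite{Kanamori}, and for hyperarithmetic theory see \cite{Sacks}. We write $\leq_B$ for Borel reducibility, $\leq_h$ for hyperarithmetic reducibility, and $\mathrm{id}$ for equality on $2^\omega$. An equivalence relation $E$ is thin iff $\mathrm{id}\not\leq_B E$. $\LO$ is the space of linear orders on subsets of $\omega$, and $\WO$ is the set of well-orders in $\LO$. For $\ell\in\WO$, $|\ell|$ is the order type of $\ell$. The boundedness theorem says that $|\ell|$ is bounded below $\omega_1$ on every analytic subset of $\WO$.

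\begin{fact}\label{hyp}
\begin{enumerate}[(1)]
\item $x\leq_h y$ iff $x\in L_{\omega_1^y}[y]$, and in that case $\omega_1^x\leq\omega_1^y$. The ordinals below $\omega_1^y$ are the order types of the $y$-recursive well-orders.
\item $\Fw^r$ is $\Sigma^1_1(r)$ and thin. It has uncountably many classes, all of them Borel.
\item (\cite{Harrison}) There is a Borel map $H\colon 2^\omega\to\LO$ such that each $H(x)$ is ill-founded and has well-founded part of type $\omega_1^x$.
\end{enumerate}
\end{fact}

Let $E$ be a $\Sigma^1_1(r)$ equivalence relation on $2^\omega$. Following \cite{LZ}, a \emph{pin} is a pair $(P,\tau)$, where $P$ is a poset, $\tau$ is a $P$-name for a real, and $P\times P$ forces that the left and right values of $\tau$ are $E$-related. Pins $(P,\tau)$ and $(P',\tau')$ are \emph{equivalent} if $P\times P'\Vdash\tau\,E\,\tau'$.

\begin{fact}\label{pins}
Let $M$ be a countable $\omega$-model of {\sf ZFC} with $r\in M$, and let $(P,\tau)$ be a pin in the sense of $M$. Then the values of $\tau$ under $M$-generic filters all lie in one $E$-class. If $M$ is transitive, two pins of $M$ determine the same class iff they are equivalent in $M$.
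\end{fact}

To see this, let $G_0$ and $G_1$ be generic, and take $G_2$ generic over both $M[G_0]$ and $M[G_1]$. A $\Sigma^1_1$ statement which holds in an $\omega$-model is true, so $\tau^{G_0}\,E\,\tau^{G_2}\,E\,\tau^{G_1}$. The last assertion follows from $\Sigma^1_1$ absoluteness for transitive models.

Suppose that $r^\sharp$ exists, and let $(\iota^r_\alpha\mid\alpha\in Ord)$ enumerate the Silver indiscernibles for $L[r]$. For $\ell\in\LO$, let $M^r(\ell)$ be the Ehrenfeucht--Mostowski model of $r^\sharp$ whose indiscernibles are indexed by $\ell+\omega$. Let $c(\ell)$ be the first indiscernible after those indexed by $\ell$.

\begin{fact}\label{EM}
\begin{enumerate}[(1)]
\item $M^r(\ell)$ is an $\omega$-model which is elementarily equivalent to $L[r]$. A copy of it, with its elementary diagram, can be computed uniformly from $\ell$ and $r^\sharp$. Isomorphic orders give isomorphic pairs $(M^r(\ell),c(\ell))$.
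\item If $\ell\cong\alpha$, then $(M^r(\ell),c(\ell))\cong(L_{\iota^r_{\alpha+\omega}}[r],\iota^r_\alpha)$, and $L_{\iota^r_{\alpha+\omega}}[r]\prec L[r]$.
\item If $\ell$ is ill-founded and its well-founded part has limit type $\alpha$, then the ordinals of $M^r(\ell)$ below $c(\ell)$ have order type $\iota^r_\alpha\cdot(1+\mathbb Q)$.
\end{enumerate}
\end{fact}

We indicate why (3) holds. Write an ordinal of $M^r(\ell)$ as $t(\vec c,\vec d\,)$, where $\vec c$ lists those generators whose indices are in the well-founded part of $\ell$. If $t(\vec c,\vec d\,)$ is at least $\min\vec d$, then it is nonstandard. Otherwise, by remarkability, it belongs to the hull of the first $\alpha$ indiscernibles. So the standard ordinals have type $\iota^r_\alpha$. Now $c(\ell)$ is the height of a nonstandard model of {\sf ZFC}, and the ordinals of such a countable $\omega$-model have type $\beta\cdot(1+\mathbb Q)$, where $\beta$ is the type of the standard ones \cite{Friedman}.

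We finally recall Steel's forcing \cite{Steel}, with proofs, since we need a bound on the tags that a retagging introduces. Let $\infty$ be a symbol, with the convention that $\beta<\infty$ for all ordinals $\beta$, and that $\infty<\infty$.

\begin{definition}
A \emph{condition} is a function $p$ from a finite nonempty subtree of $\omega^{<\omega}$ to $\omega_1\cup\{\infty\}$ such that $p(\tau)<p(\sigma)$ whenever $\sigma\subsetneq\tau$. Its values are called \emph{tags}, and $p(\emptyset)$ is its \emph{root tag}. Let $q\leq p$ iff $q\supseteq p$. Let $p\equiv_\gamma q$ iff $\dom p=\dom q$ and, for each node $\sigma$, either $p(\sigma)=q(\sigma)$ or both tags are at least $\gamma$.
\end{definition}

\begin{lemma}\label{retag}
Suppose that $p\equiv_{\gamma+\omega}q$ and $p'\leq p$. Then there is $q'\leq q$ such that $q'\equiv_\gamma p'$ and all nodes in $\dom q'\setminus\dom q$ have tags below $\gamma+\omega$.
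\end{lemma}

\begin{proof}
Let $\sigma\in\dom p'\setminus\dom p$. If $p'(\sigma)<\gamma$, put $q'(\sigma)=p'(\sigma)$. Otherwise put $q'(\sigma)=\gamma+k$, where $k$ is largest such that some extension of $\sigma$ by $k$ entries has $p'$-tag at least $\gamma$. Then $q'(\sigma)\leq p'(\sigma)$, and $q'$ is decreasing on the new nodes. Suppose that the immediate predecessor $\tau$ of $\sigma$ is in $\dom p$. Then either $q(\tau)\geq\gamma+\omega>q'(\sigma)$, or else $q(\tau)=p(\tau)$ is an ordinal above $p'(\sigma)$. So $q'$ is a condition.
\end{proof}

\emph{Formulas} are built from the atoms $\sigma\in\dot t$, for $\sigma\in\omega^{<\omega}$, by negation and countable disjunction. Every Borel subset of $\mathcal P(\omega^{<\omega})$ is defined by a formula. We define forcing, and a countable ordinal $\|\varphi\|$, by recursion.
\begin{itemize}
\item $p\Vdash\sigma\in\dot t$ iff $\sigma\in\dom p$, and $\|\sigma\in\dot t\|=0$.
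\item $p\Vdash\bigvee_i\varphi_i$ iff $p$ forces some $\varphi_i$, and $\|\bigvee_i\varphi_i\|=\sup_i\|\varphi_i\|$.
\item $p\Vdash\neg\varphi$ iff no $q\leq p$ forces $\varphi$, and $\|\neg\varphi\|=\|\varphi\|+\omega$.
\end{itemize}
Forcing passes to extensions. We say that $p$ \emph{decides} $\varphi$ if it forces $\varphi$ or $\neg\varphi$. Every condition has an extension which decides $\varphi$.

\begin{lemma}\label{truth}
\begin{enumerate}[(1)]
\item If $p\equiv_{\|\varphi\|}q$, then $p\Vdash\varphi$ iff $q\Vdash\varphi$.
\item Let $(p_k\mid k<\omega)$ be descending, and let $t=\bigcup_k\dom p_k$. Suppose that each subformula of $\varphi$ is decided by some $p_k$. Then $t\models\varphi$ iff some $p_k$ forces $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction, and only negation needs an argument. For (1), let $p\equiv_{\|\varphi\|+\omega}q$. If some extension of $p$ forces $\varphi$, then so does some extension of $q$, by Lemma \ref{retag} and the inductive hypothesis. For (2), note that exactly one of $\varphi$ and $\neg\varphi$ is forced along the sequence.
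\end{proof}

By (2), no condition forces two formulas which define disjoint sets.

Call a descending sequence \emph{full} if, whenever a node $\sigma$ receives a tag above an ordinal $\beta$, some immediate successor of $\sigma$ receives the tag $\beta$. Suppose that a full sequence has an ordinal $\Theta$ as its root tag. By induction, the rank of each node in $\bigcup_k\dom p_k$ equals its tag. So this tree is well-founded of rank $\Theta$.

\section{The strength of $\Ew\leq_{aB}\Fw$}

\subsection{Almost Borel reductions from sharps}

The next lemma is a version of the argument for Theorem \ref{zap}; see also \cite{Chan} and \cite{Hjorth}. Its first paragraph is a well-known argument, cf.\ \cite{Stern}. We give the proof because Section \ref{sec4} uses the values of $h$ on ill-founded orders.

\begin{lemma}\label{functor}
Suppose that $r^\sharp$ exists. Let $E$ be a thin $\Sigma^1_1(r)$ equivalence relation on $2^\omega$ with uncountably many classes. Then there is a Borel map $h\colon\LO\to2^\omega$, with a code in $L[r^\sharp]$, such that
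\begin{enumerate}[(a)]
\item if $\ell\cong\ell'$, then $h(\ell)\,E\,h(\ell')$, and
\item if $\ell,\ell'\in\WO$ and $|\ell|\neq|\ell'|$, then $h(\ell)$ and $h(\ell')$ are not $E$-related.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that $L_{\omega_1}[r]\prec L[r]$ and that $\omega_1$ is inaccessible in $L[r]$. Let $P\in L_{\omega_1}[r]$ be a poset and $\tau\in L_{\omega_1}[r]$ a name for a real. Then for densely many $q\in P$, $\tau$ is a pin below $q$ in $L[r]$. Otherwise, below some $p$, every condition has two extensions $q_0,q_1$ such that $(q_0,q_1)$ forces the left and right values of $\tau$ to be inequivalent. We may then build a binary tree of conditions below $p$ whose branches give pairwise mutually $L[r]$-generic filters with inequivalent values. This contradicts thinness.

We claim that $L[r]$ has a proper class of pairwise inequivalent pins. If not, then some set of pins in $L_{\omega_1}[r]$ represents all of them. Let $G\in V$ be $Col(\omega,\mu)$-generic over $L[r]$, where $\mu<\omega_1$ is so large that $L[r][G]$ contains a sequence $(x_k\mid k<\omega)$ listing a generic value for each pin in this set. By the first paragraph, every real of $L[r][G]$ is a generic value of a pin. So $\forall y\,\exists k\,(y\,E\,x_k)$ holds in $L[r][G]$. By Shoenfield absoluteness it holds in $V$, and $E$ has only countably many classes. This is a contradiction.

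So there is a sequence $((P_\xi,\tau_\xi)\mid\xi\in Ord)$ of pairwise inequivalent pins of $L[r]$ which is definable in $L[r]$ from $r$. Given $\ell$, take the pin with index $c(\ell)$ in $M^r(\ell)$. Use the elementary diagram to choose an $M^r(\ell)$-generic filter for it in a Borel way, and let $h(\ell)$ be the resulting real. Then (a) follows from Facts \ref{pins} and \ref{EM}(1). If $\ell\cong\alpha$, then by Fact \ref{EM}(2), $h(\ell)$ is an $L[r]$-generic value of the pin with index $\iota^r_\alpha$. So (b) follows from Fact \ref{pins}.
\end{proof}

\subsection{Coding a real along an ordinal which is singular in $L[r]$}

\begin{theorem}\label{coding}
Suppose that stationarily many countable limit ordinals are singular in $L[r]$. Let $u\colon\mathcal P(\omega^{<\omega})\to2^\omega$ be a Borel map with $r\leq_T u(t)$ for all $t$. Assume that
\begin{equation}\label{large}
\begin{gathered}
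\text{for each $\theta<\omega_1$, we have $\omega_1^{u(t)}>\theta$}\\
\text{for all well-founded trees $t$ of sufficiently large rank.}
\end{gathered}
\end{equation}
Then there is $\Theta<\omega_1$ such that for every $s\in2^\omega$ there is a well-founded tree $t$ of rank $\Theta$ with $s\leq_h u(t)$.
\end{theorem}

\begin{proof}
Let $\rho_n(t)$ be the order type of the $n$-th $u(t)$-recursive relation, provided that this is a well-order. Otherwise $\rho_n(t)$ is undefined. For $n<\omega$ and $\zeta<\omega_1$, fix a formula $\varphi_{n,\zeta}$ which defines the Borel set $\{t\mid\rho_n(t)=\zeta\}$. A \emph{pattern} is a condition with root tag $\infty$. For a pattern $p$, let
\[R(p,n)=\{\zeta<\omega_1\mid\text{some $q\leq p$ forces }\varphi_{n,\zeta}\}.\]
These sets shrink as $p$ is extended. If $p\Vdash\varphi_{n,\zeta}$, then $R(p,n)=\{\zeta\}$.

\begin{claim}\label{onto}
If $p$ is a pattern, then $\bigcup_nR(p,n)=\omega_1$.
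\end{claim}

\begin{proof}
Suppose that $\beta$ is not in the union. Then $p$ forces $\psi=\neg\bigvee_n\varphi_{n,\beta}$. Let $\gamma\geq\|\psi\|$ be a countable ordinal above all ordinal tags of $p$. Let $\Theta\geq\gamma+\omega$ be large enough for (\ref{large}) with $\theta=\beta$. Replace the tag $\infty$ by $\Theta$ at the root, and by suitable ordinals $\gamma+k$ at the other nodes. This gives a condition $p_0\equiv_\gamma p$, and $p_0\Vdash\psi$ by Lemma \ref{truth}(1). Extend $p_0$ to a full sequence which decides all subformulas of $\psi$. The resulting tree $t$ has rank $\Theta$ and satisfies $\psi$. So $\omega_1^{u(t)}\leq\beta$, contrary to the choice of $\Theta$.
\end{proof}

We may therefore let $n(p)$ be the least $n$ such that $R(p,n)$ is uncountable.

Fix a club $C\subseteq\omega_1$ of ordinals of the form $N\cap\omega_1$, where $N\prec H_{\omega_2}$ is countable and contains the family $(\varphi_{n,\zeta})$. Each $\nu\in C$ has the following properties.
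\begin{enumerate}
\item[(C1)] $\nu>\omega$ is closed under ordinal addition, and $\|\varphi_{n,\zeta}\|<\nu$ for all $\zeta<\nu$.
\item[(C2)] Let $A\subseteq\omega_1$ be definable in $H_{\omega_2}$ from the family $(\varphi_{n,\zeta})$, ordinals below $\nu$, and conditions with tags in $\nu\cup\{\infty\}$. If $A$ is countable, then $A\subseteq\nu$. If $A$ is uncountable, then $A\cap\nu$ is cofinal in $\nu$.
\end{enumerate}

By hypothesis we may pick $\Lambda\in C$ which is singular in $L[r]$ and satisfies $o.t.(C\cap\Lambda)=\Lambda$. Let $X\in L[r]$ be a cofinal subset of $\Lambda$ of order type $\lambda<\Lambda$. By condensation there is a countable $\theta>\Lambda$ with $X\in L_\theta[r]$. Let $\Theta>\Lambda$ be large enough for (\ref{large}) with this $\theta$. We show that $\Theta$ is as required.

For $\zeta<\Lambda$, put
\[\lab(\zeta)=o.t.(X\cap\zeta)<\lambda\qquad\text{and}\qquad\nxt(\zeta)=\min(X\setminus\zeta).\]
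Let
\[C^*=\{\nu\in C\mid\lambda<\nu<\Lambda\text{ and }\sup(X\cap\nu)<\nu\}.\]
The limit points of $X$ below $\Lambda$ have order type at most $\lambda$, while every final segment of $C\cap\Lambda$ has order type $\Lambda$. Hence $C^*$ is cofinal in $\Lambda$. For $\nu\in C^*$, we call the interval $(\sup(X\cap\nu),\nu)$ the \emph{gap below} $\nu$. If $\zeta$ lies in this gap, then $\lab(\zeta)=\lab(\nu)$ and $\nxt(\zeta)=\nxt(\nu)$.

A condition $p$ is \emph{$\nu$-small} if its root tag is $\Theta$ and it has no tag in $[\nu,\Lambda)$. For such $p$, let $\hat p$ be the pattern obtained by changing every tag $\geq\Lambda$ to $\infty$. Then $\hat p\equiv_\Lambda p$, so $p$ and $\hat p$ force the same formulas $\psi$ with $\|\psi\|\leq\Lambda$. Moreover, $\hat p$ may serve as a parameter in (C2) for $\nu$.

\begin{claim}\label{transfer}
Let $\nu\in C^*$, let $p$ be $\nu$-small, and let $\|\psi_0\|,\dots,\|\psi_m\|<\nu$. If some extension of $\hat p$ forces all of $\psi_0,\dots,\psi_m$, then so does some $\nu$-small extension of $p$.
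\end{claim}

\begin{proof}
Let $\gamma=\max_j\|\psi_j\|$. Then $\gamma+\omega<\nu$ and $\hat p\equiv_{\gamma+\omega}p$. Apply Lemmas \ref{retag} and \ref{truth}(1).
\end{proof}

The next claim writes one bit. It arranges that the first $n$ with $\rho_n$ in $[\nu,\Lambda)$ has its value in a gap of our choice. The bit records whether the label of that gap occurs among $\rho_0,\dots,\rho_{n-1}$.

\begin{claim}\label{bit}
Let $\nu\in C^*$, let $p$ be $\nu$-small, and let $i\in\{0,1\}$ and $\delta<\Lambda$. Then there are $\nu'\in C^*$ above both $\delta$ and $\nxt(\nu)$, a $\nu'$-small $p'\leq p$, a number $n$, and an ordinal $\zeta$ in the gap below $\nu'$, such that:
\begin{enumerate}[(a)]
\item $p'\Vdash\varphi_{n,\zeta}$;
\item $p'\Vdash\neg\varphi_{m,\xi}$ for all $m<n$ and all $\xi\in[\nu,\Lambda)$;
\item if $i=1$, then $p'\Vdash\varphi_{m,\lab(\nu')}$ for some $m<n$;
\item if $i=0$, then $p'\Vdash\neg\varphi_{m,\lab(\nu')}$ for all $m<n$.
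\end{enumerate}
\end{claim}

\begin{proof}
In both cases we shall have $p'\leq q\leq p$ and $n=n(\hat q)$ for some $\nu$-small $q$. This gives (b). Indeed, for $m<n$ the set $R(\hat q,m)$ is countable, so it is contained in $\nu$ by (C2). Thus for $\xi\in[\nu,\Lambda)$ the formula $\neg\varphi_{m,\xi}$ is forced by $\hat q$, and hence by $q$.

Case 1: $i=1$. Pick any $\nu'\in C^*$ above $\delta$ and $\nxt(\nu)$, and let $\xi=\lab(\nu')$. Then $\xi<\lambda<\nu$. By Claims \ref{onto} and \ref{transfer}, there are $m$ and a $\nu$-small $q\leq p$ with $q\Vdash\varphi_{m,\xi}$. Now consider $j=0,\dots,m$ in turn. If $R(\hat q,j)$ is nonempty, then by (C2) it has an element $\zeta_j<\nu$. In that case we use Claim \ref{transfer} to replace $q$ by a $\nu$-small extension which forces $\varphi_{j,\zeta_j}$. At the end, $R(\hat q,j)$ has at most one element for each $j\leq m$. Hence $n=n(\hat q)>m$.

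By (C2) for $\nu'$, the uncountable set $R(\hat q,n)$ has an element $\zeta$ in the gap below $\nu'$. By Claim \ref{transfer} for $\nu'$, some $\nu'$-small $p'\leq q$ forces $\varphi_{n,\zeta}$.

Case 2: $i=0$. Let $q=p$ and $n=n(\hat p)$. Pick $\nu^0,\dots,\nu^n\in C^*$ above $\delta$ and $\nxt(\nu)$ whose labels $\xi^j=\lab(\nu^j)$ are distinct. Let $R^j$ be the set of all $\zeta$ such that some extension of $\hat p$ forces $\varphi_{n,\zeta}$ and also forces $\neg\varphi_{m,\xi^j}$ for all $m<n$.

We have $R(\hat p,n)=\bigcup_{j\leq n}R^j$. To see this, take an extension of $\hat p$ which forces $\varphi_{n,\zeta}$ and decides $\varphi_{m,\xi^j}$ for all $m<n$ and $j\leq n$. For each $m$ it forces at most one of the formulas $\varphi_{m,\xi^j}$. As there are $n$ values of $m$ and $n+1$ values of $j$, some $j$ is left over, and then $\zeta\in R^j$.

So some $R^j$ is uncountable. Let $\nu'=\nu^j$. Since $\xi^j<\nu'$, (C2) gives an element $\zeta$ of $R^j$ in the gap below $\nu'$. Claim \ref{transfer} for $\nu'$ now yields $p'$.
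\end{proof}

Now let $s\in2^\omega$. Fix a sequence $(\delta_k\mid k<\omega)$ which is increasing and cofinal in $\Lambda$. List the following tasks in order type $\omega$, each of them infinitely often.
\begin{enumerate}[(i)]
\item For a subformula $\psi$ of some $\varphi_{n,\zeta}$ with $\zeta<\Lambda$: decide $\psi$.
\item For $\sigma\in\omega^{<\omega}$ and $\beta<\Theta$: if $\sigma$ has a tag above $\beta$, give the tag $\beta$ to a new immediate successor of $\sigma$.
\end{enumerate}
We build ordinals $\nu_k\in C^*$ and a descending sequence of $\nu_k$-small conditions $p_k$. Let $\nu_0=\min C^*$, and let $p_0$ consist of the root alone, with tag $\Theta$. Given $p_k$ and $\nu_k$, first carry out the $k$-th task if this can be done by a $\nu_k$-small extension. Then apply Claim \ref{bit} with $i=s(k)$ and $\delta=\delta_k$. This gives $\nu_{k+1}$, $p_{k+1}$, $n_k$, and $\zeta_k$.

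The ordinals $\nu_k$ are cofinal in $\Lambda$. By Claim \ref{transfer}, a task of type (i) can be carried out as soon as $\|\psi\|+\omega<\nu_k$. A task of type (ii) can be carried out as soon as $\beta\notin[\nu_k,\Lambda)$. Hence the sequence is full, and $t=\bigcup_k\dom p_k$ is a well-founded tree of rank $\Theta$. By Lemma \ref{truth}(2), for $\zeta<\Lambda$ we have $\rho_n(t)=\zeta$ iff some $p_k$ forces $\varphi_{n,\zeta}$.

It remains to read off $s$. Let $\eta_k=\nxt(\nu_k)$. Then $\nu_k\leq\eta_k$. Also $\eta_k<\zeta_k$, since $\eta_k\in X\cap\nu_{k+1}$ and $\zeta_k$ lies in the gap below $\nu_{k+1}$. So by Claim \ref{bit},
\begin{equation}\label{decode}
\begin{aligned}
&n_k\text{ is the least $n$ with }\rho_n(t)\in[\eta_k,\Lambda),\text{ and }\zeta_k=\rho_{n_k}(t);\\
&s(k)=1\text{ iff }\lab(\zeta_k)=\rho_m(t)\text{ for some }m<n_k;\\
&\eta_{k+1}=\nxt(\zeta_k).
\end{aligned}
\end{equation}
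Let $y=u(t)$. By the choice of $\Theta$ we have $\omega_1^y>\theta$, and $r\leq_Ty$. So the admissible set $L_{\omega_1^y}[y]$ contains $X$, $\Lambda$, $\eta_0$, and $\{(n,\zeta)\mid\zeta<\Lambda\text{ and }\rho_n(t)=\zeta\}$. The recursion (\ref{decode}) can therefore be carried out in this set. Hence $s\leq_h y$.
\end{proof}

\subsection{$\Ew\leq_{aB}\Fw$ implies that $0^{\sharp}$ exists}

\begin{corollary}\label{club}
If $\Ew\leq_{aB}\Fw^r$, then there is a club of countable ordinals which are regular in $L[r]$.
\end{corollary}

\begin{proof}
Let $f$ be an almost Borel reduction. There are $\alpha_0<\omega_1$ and an injection $g\colon[\alpha_0,\omega_1)\to\omega_1$ such that
\[\omega_1^{f(\ell)\oplus r}=g(|\ell|)\qquad\text{for all $\ell\in\WO$ with $|\ell|\geq\alpha_0$.}\]
For a tree $t$, let $KB(t)\in\LO$ be its Kleene--Brouwer order, and let $u(t)=f(KB(t))\oplus r$. Put $u(t)=r$ if $t$ is not a tree. If $t$ is well-founded of rank $\Theta$, then
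\[\Theta\leq|KB(t)|\leq\omega^\Theta+1.\]
Since $g$ is injective, the lower bound gives (\ref{large}).

Suppose that the conclusion fails. Then Theorem \ref{coding} applies, and its proof allows us to take $\Theta\geq\alpha_0$. Choose a real $s$ such that $\omega_1^s>g(\beta)$ for all $\beta\in[\Theta,\omega^\Theta+1]$. There is a well-founded tree $t$ of rank $\Theta$ with $s\leq_hu(t)$. But then $\omega_1^s\leq\omega_1^{u(t)}=g(|KB(t)|)$, which is a contradiction.
\end{proof}

\begin{theorem}\label{main}
For every real $r$, the following are equivalent.
\begin{enumerate}[(1)]
\item $r^\sharp$ exists.
\item $\Ew\leq_{aB}E$ for every thin $\Sigma^1_1(r)$ equivalence relation $E$ on $2^\omega$ with uncountably many classes.
\item $\Ew\leq_{aB}\Fw^r$.
\end{enumerate}
In particular, $\Ew\leq_{aB}\Fw$ if and only if $0^\sharp$ exists.
\end{theorem}

\begin{proof}
By Lemma \ref{functor}, (1) implies (2); the only exceptional class is that of the ill-founded orders. By Fact \ref{hyp}(2), (2) implies (3).

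Assume (3), and suppose that $r^\sharp$ does not exist. Fix a Borel map $f$ and $\alpha_0<\omega_1$ such that for all $\ell,\ell'\in\WO$ of type at least $\alpha_0$,
\begin{equation}\label{abs}
\ell\cong\ell'\iff f(\ell)\,\Fw^r\,f(\ell').
\end{equation}
This statement is $\Pi^1_2$ in $r$ and in codes for $f$ and $\alpha_0$.

Let $S$ be the set of ordinals of cofinality $\omega$ between $\omega_2$ and $\omega_3$. By Jensen's covering lemma for $L[r]$, each $\Lambda\in S$ has a cofinal subset in $L[r]$ of size at most $\aleph_1$. So each $\Lambda\in S$ is singular in $L[r]$. Let $G$ be $Col(\omega,\omega_2)$-generic over $V$. This forcing has size $\aleph_2$. Hence $\omega_1^{V[G]}=\omega_3^V$, and $S$ is still stationary in $V[G]$. By Shoenfield absoluteness, (\ref{abs}) holds in $V[G]$, so $\Ew\leq_{aB}\Fw^r$ holds there. This contradicts Corollary \ref{club} in $V[G]$.
\end{proof}

\begin{corollary}
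Suppose that $\Ew\leq_{aB}E$ for every analytic equivalence relation $E$ with a proper class of pairwise inequivalent pins. Then every real has a sharp.
\end{corollary}

\begin{proof}
Let $\alpha>\omega$ be $r$-admissible. By Sacks' theorem on countable admissible ordinals, there is a $Col(\omega,\alpha)$-name for a real $x$ with $\omega_1^{x\oplus r}=\alpha$. These names are pairwise inequivalent pins for $\Fw^r$. Now apply Theorem \ref{main}.
\end{proof}

\section{Strengthening almost Borel reducibility to Borel reducibility}\label{sec4}

We first note that $\mathrm{id}$, $\Ew$, and $\Fw$ are pairwise incomparable under $\leq_B$. The last two are thin. They are not Borel, by Silver's theorem, so they do not reduce to $\mathrm{id}$. We have seen that $\Ew\not\leq_B\Fw$. Finally, a Borel reduction of $\Fw$ to $\Ew$ would map the complement of at most one class into $\WO$. This complement is Borel and contains uncountably many classes, which contradicts the boundedness theorem.

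\begin{theorem}\label{basis}
The following are equivalent.
\begin{enumerate}[(1)]
\item Every real has a sharp.
\item If $E$ is an analytic equivalence relation on a Polish space with uncountably many classes, then $\mathrm{id}\leq_BE$, or $\Ew\leq_BE$, or $\Fw\leq_BE$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that (1) implies (2). We may assume that $E$ is a thin $\Sigma^1_1(r)$ relation on $2^\omega$. Let $h$ be as in Lemma \ref{functor}, and let $b=r^\sharp$. For $\beta<\omega_1$, let $c_\beta$ be the $E$-class of $h(\ell)$ for $\ell\cong\beta$. Let $d_\beta$ be the $E$-class of $h(\ell)$ for $\ell\cong\beta\cdot(1+\mathbb Q)$. These classes are well defined, and the $c_\beta$ are pairwise distinct.

Let $I$ be the set of countable Silver indiscernibles for $L[b]$, and let $\beta<\beta'$ be in $I$. The map $h$ has a code in $L[b]$, and $E$ is absolute. So each of the statements
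\[d_\beta=d_{\beta'}\qquad\text{and}\qquad c_\beta=d_{\beta'}\]
can be evaluated in any $Col(\omega,\beta')$-generic extension of $L[b]$. It is thus expressed in $L[b]$ by a fixed formula with parameters $b$, $\beta$, and $\beta'$. By indiscernibility, its truth value does not depend on the pair $\beta<\beta'$. The second statement must be false, because the $c_\beta$ are distinct. As for the first, the classes $d_\beta$ for $\beta\in I$ are either pairwise distinct or all equal.

For $\ell\in\LO$, let $\ell^*=\omega\cdot(1+\ell)$. Let $o(\ell)\in\LO$ be the order of the ordinals below $c(\ell^*)$ in $M^b(\ell^*)$. The map $o$ is Borel. Put $j(\alpha)=\iota^b_{\omega\cdot(1+\alpha)}$, so that $j\colon\omega_1\to I$ is injective. Suppose that the well-founded part of $\ell$ has type $\alpha$. By Fact \ref{EM},
\begin{equation}\label{values}
h(o(\ell))\in
\begin{cases}
c_{j(\alpha)}&\text{if }\ell\in\WO,\\
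d_{j(\alpha)}&\text{if }\ell\notin\WO.
\end{cases}
\end{equation}

Case 1: The classes $d_\beta$ for $\beta\in I$ are pairwise distinct. Let $H$ be as in Fact \ref{hyp}(3). By (\ref{values}), $h(o(H(x)))\in d_{j(\omega_1^x)}$ for every $x$. So $h\circ o\circ H$ is a Borel reduction of $\Fw$ to $E$.

Case 2: The classes $d_\beta$ for $\beta\in I$ are all equal to one class $d$. We have seen that $d\neq c_\beta$ for all $\beta\in I$. So by (\ref{values}), $h\circ o$ is a Borel reduction of $\Ew$ to $E$.

We now show that (2) implies (1). Fix a real $r$, and let
\[Z=\{(\ell,y)\in\LO\times2^\omega\mid\ell\in\WO\text{ and }|\ell|=\omega_1^{y\oplus r}\}.\]
For $\ell\in\WO$, the equation says that $|\ell|$ is the least $\alpha>\omega$ such that $L_\alpha[y\oplus r]$ is admissible. This is $\Delta^1_1$ uniformly in $\ell$, $y$, and $r$, so $Z$ is coanalytic. Let $(\ell,y)\,E\,(\ell',y')$ iff either both pairs are outside $Z$, or else $\ell\cong\ell'$ and $y\,\Fw^r\,y'$. Then $E$ is an analytic equivalence relation. The complement of $Z$ is one class, and two elements of $Z$ are related iff their first coordinates have the same order type. So $E$ has uncountably many classes.

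By the boundedness theorem, every analytic subset of $Z$ meets only countably many classes. A Borel reduction of $\mathrm{id}$ or of $\Fw$ to $E$ would map the complement of at most one class into $Z$. This complement is Borel and contains uncountably many classes, so there is no such reduction.

By (2), there is therefore a Borel reduction of $\Ew$ to $E$. It maps all but at most one class into $Z$. On $Z$, two pairs are $E$-related iff their second coordinates are $\Fw^r$-related. So the second coordinate of the reduction witnesses $\Ew\leq_{aB}\Fw^r$. By Theorem \ref{main}, $r^\sharp$ exists.
\end{proof}

\begin{corollary}
Suppose that every real has a sharp. Let $E$ be an analytic equivalence relation all of whose classes are Borel, for instance the orbit equivalence relation of a Polish group action. Then either $E$ has countably many classes, or $\mathrm{id}\leq_BE$, or $\Fw\leq_BE$.
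\end{corollary}

\begin{proof}
Since $\Ew$ has a class which is not Borel, $\Ew\not\leq_BE$.
\end{proof}

Thus, given sharps, $\Fw$ is Borel reducible to the isomorphism relation of every counterexample to Vaught's conjecture. We do not address whether a reduction in the other direction is possible, which is part of a question of S.\,D.\ Friedman discussed in \cite{Chan}.

Our proof of Theorem \ref{main} passes through $\omega_3$. In view of \cite{CS}, it is natural to ask whether second or third order arithmetic proves that $\Ew\leq_{aB}\Fw$ implies the existence of $0^\sharp$. We do not know the answer.

\end{document}
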